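# A short proof of the characterization of skeletally Dugundji spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kucharski, Plewik and Valov characterized skeletally Dugundji spaces by their compactifications, by embeddings of their absolutes, and by lattices of skeletal maps. We prove their theorem in full from textbook facts, by a cycle of four short implications. The proof also shows that every embedding of a skeletally Dugundji space is strongly π-regular, which answers their Question 1.1.

## 1. The theorem

Spaces are nonempty and Tychonoff, maps between spaces are continuous, weights are infinite cardinals, and $I=[0,1]$. We follow [KPV], and use the numbering of its arXiv version.

A map is *skeletal* if the image of every nonempty open set is somewhere dense. Equivalently, preimages of dense open sets are dense.

A space $X$ is *skeletally Dugundji* if there is an inverse system $S=\{X_\alpha,p^\beta_\alpha:\alpha<\beta<\tau\}$, with $\tau$ an infinite cardinal and with surjective skeletal bonding maps, such that:

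- **(S1)** $X_0$ is separable metrizable, and each $X_{\alpha+1}$ is a subspace of some $X_\alpha\times M_\alpha$, with $M_\alpha$ separable metrizable and $p^{\alpha+1}_\alpha$ the projection.
- **(S2)** For limit $\gamma<\tau$, the bonding maps embed $X_\gamma$ densely in $\varprojlim_{\alpha<\gamma}X_\alpha$.
- **(S3)** $X$ is a subspace of $\varprojlim S$, and $p_\alpha(X)=X_\alpha$ for every limit projection $p_\alpha$.
- **(S4)** Every bounded continuous real function on $\varprojlim S$ factors continuously through some $p_\alpha$.

A *multiplicative lattice* on $X$ (Shchepin [Sc]) is a family $\Psi$ of maps with domain $X$ that satisfies the two conditions below. Each map is regarded as a map onto its image, up to a homeomorphism of that image.

- **(L1)** Every map $f$ on $X$ factors continuously through some $\phi\in\Psi$ with $w(\phi(X))\le w(f(X))$.
- **(L2)** $\Psi$ is closed under arbitrary diagonal products.

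An embedding $X\subseteq Z$ is *strongly π-regular* if there is an operator $e$, from the open sets of $X$ to those of $Z$, such that
$$e(\varnothing)=\varnothing,\qquad e(U)\cap X\text{ is a dense subset of }U,\qquad e(U\cap V)=e(U)\cap e(V).$$

A compact space $K$ is *Dugundji* (Pełczyński [Pe]) if for every compact $L\supseteq K$ there is a positive linear operator $T:C(K)\to C(L)$ with $T1=1$ and $(Tf)|K=f$.

We write $p(X)$ for the absolute of $X$ and $\mathrm{RO}(X)$ for its Boolean algebra of regular open sets. Two spaces are *co-absolute* if their absolutes are homeomorphic. A Boolean algebra $P$ is *projective* if every homomorphism onto $P$ has a right inverse that is a homomorphism.

**Theorem.** *For every space $X$ the following are equivalent.*

- **(i)** *$X$ is skeletally Dugundji.*
- **(ii)** *Every compactification of $X$ is co-absolute with a Dugundji space.*
- **(iii)** *Some compactification of $X$ is co-absolute with a Dugundji space.*
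- **(iv)** *Every $C^*$-embedding of $p(X)$ in another space is strongly π-regular.*
- **(v)** *$X$ has a multiplicative lattice of skeletal maps.*
- **(P)** *$\mathrm{RO}(X)$ has a dense projective subalgebra.*
- **(E)** *Every embedding of $X$ in another space is strongly π-regular.*
- **(E′)** *Every $C^*$-embedding of $X$ in another space is strongly π-regular.*

## 2. Earlier work and what is new

The equivalence of (i)–(v) is the main theorem of Kucharski, Plewik and Valov [KPV, Theorem 3.3]. Their proof has four substantial ingredients:

1. The theorems of Haydon [Ha] and Shchepin [Sc], which describe Dugundji spaces as $AE(0)$-compacta and by lattices of open maps.
2. Shapiro's spectral description of the compacta co-absolute with Dugundji spaces (see [Sh1, Sh2]).
3. A construction of a lattice on a strongly π-regularly embedded subspace [KPV, Proposition 3.1(ii)], in three claims.
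4. A theorem that transfers lattices between co-absolute spaces [KPV, Theorem 2.2], in five claims using set-valued maps. This is the longest proof in their paper.

I know of no other proof of the whole theorem. The sequel [KPV2] adds a characterization by clubs, but quotes (i)⇔(v).

There is a parallel Boolean theory. Shapiro proved that an algebra with the same completion as a projective algebra has a dense projective subalgebra. Further characterizations are due to Koppelberg, Bandlow, and Balcar, Jech and Zapletal. They are collected in [HS, §5.3] and are used as black boxes in the recent paper [KKT]. The related characterization of Cohen algebras has a short proof in [BJZ, Theorem 3.2], which assumes uniform density and quotes a lemma of Vladimirov. In view of this theory, condition (P) is not new.

The contributions of this paper are the following.

- **The transfer theorem is eliminated.** Step 1 constructs the operator $e$ for $X$ itself, by lifting a projective algebra into a field of subsets of the ambient space. The lattice is then built directly on $X$, and nothing has to be carried over from a co-absolute space.
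- **No structure theorem is quoted.** Ingredient 2 is replaced by a maximal-antichain argument, iterated along the inverse system. Ingredient 3 becomes a single verification in a cube. The little that is needed about Dugundji spaces is proved from their definition.
- **The conclusion is stronger.** The implication (i)⇒(E) answers [KPV, Question 1.1], which asks this for compact $X$ in a Tychonoff cube. I know of no earlier answer. Valov proved it for superextensions of skeletally generated compacta [V2, Theorem 3.1]. He also proved the analogue for I-favorable spaces and operators that only preserve disjointness [V3, Theorem 1.1].

Several ideas are borrowed. Step 2 streamlines an argument from [V1] and [KPV, Proposition 3.1(ii)]. Step 3 is the routine argument of [KPV, Proposition 3.1(i)]. Step 4 is a form of Shapiro's theorem and follows his strategy of building a projective algebra along the chain. Extending sections one generator at a time is standard [Ko]. Lemma 3 is classical, and its proof uses ideas of Pełczyński and Haydon.

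## 3. Textbook facts

We use Stone duality, the theorems of Tietze, Riesz and Stone–Weierstrass, and the following facts. For absolutes, see [PW].

**(F1)** For open $U\subseteq X$ put $[U]=\operatorname{int}\operatorname{cl}U$. Then $U$ is dense in $[U]$. The algebra $\mathrm{RO}(X)$ is complete, and
$$[U\cap V]=[U]\wedge[V],\qquad \Big[\bigcup_i U_i\Big]=\bigvee_i[U_i].$$

**(F2)** The space $X$, its absolute and its compactifications have isomorphic regular open algebras. Two compact spaces are co-absolute exactly when their regular open algebras are isomorphic. If $P$ is a dense subalgebra of a complete algebra $B$, and $K$ is the Stone space of $P$, then $\mathrm{RO}(K)\cong B$. Here *dense* means that every nonzero element of $B$ lies above a nonzero element of $P$.

**(F3)** Tychonoff cubes and Cantor cubes are ccc, that is, disjoint families of nonempty open sets are countable. In a ccc space, every open set has a dense subset that is a countable union of members of any prescribed base.

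A projective algebra is a quotient of a free algebra, and therefore a retract of it. Hence it is ccc, and its Stone space is a retract of a Cantor cube.

## 4. The cycle (P) ⇒ (E) ⇒ (E′) ⇒ (v) ⇒ (i) ⇒ (P)

The implication (E)⇒(E′) is trivial. We prove the other four.

### Step 1: (P) ⇒ (E)

Let $P$ be a dense projective subalgebra of $\mathrm{RO}(X)$. Every nonempty open subset of $X$ contains a nonempty member of $P$, so $X$ is ccc.

Let $X\subseteq Z$. Write $N^\circ$ and $\partial N$ for interior and boundary in $Z$. The family
$$D=\{N\subseteq Z: X\cap\partial N\text{ is nowhere dense in }X\}$$
is a field of sets. Define $q:D\to\mathrm{RO}(X)$ by $q(N)=[X\cap N^\circ]$. This function preserves finite meets. It also preserves complements, since $X\cap N^\circ$ and $X\cap(Z\setminus N)^\circ$ are disjoint and their union is dense in $X$. So $q$ is a homomorphism.

To see that $q$ is onto, let $b\in\mathrm{RO}(X)$. The traces on $X$ of cozero sets of $Z$ form a base that is closed under countable unions. By (F3) there are $g,h\in C(Z,I)$ such that $X\cap\{g>0\}$ and $X\cap\{h>0\}$ are dense subsets of $b$ and $\neg b$ respectively. Put $N=\{g>h\}$. Since $gh=0$ on $X$,
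$$X\cap N=X\cap\{g>0\},\qquad X\cap\partial N\subseteq X\cap\{g=h=0\}.$$
The last set is nowhere dense in $X$. Thus $N\in D$ and $q(N)=b$.

Apply projectivity to the restriction $q^{-1}(P)\to P$. We obtain a homomorphism $s:P\to D$ with $q(s(a))=a$ for all $a\in P$. Define
$$e(U)=\bigcup\{s(a)^\circ: a\in P,\ a\subseteq U\}.$$
Clearly $e(\varnothing)=\varnothing$. Each $X\cap s(a)^\circ$ is a dense subset of $a$, so $X\cap e(U)$ is a dense subset of $U$. Finally, $e$ is monotone and $s(a)^\circ\cap s(a')^\circ=s(a\cap a')^\circ$, so $e(U)\cap e(V)=e(U\cap V)$. ∎

### Step 2: (E′) ⇒ (v)

Put $\Gamma=C(X,I)$ and identify $X$ with its image in $I^\Gamma$ under $x\mapsto(f(x))_{f\in\Gamma}$. This is a $C^*$-embedding. For $A\subseteq\Gamma$, let $\pi_A:I^\Gamma\to I^A$ be the projection and put $\phi_A=\pi_A|X$.

**Lemma 1.** *Assign to each $f\in\Gamma$ a countable set $\sigma(f)\subseteq\Gamma$. Call $A\subseteq\Gamma$ σ-closed if $\sigma(f)\subseteq A$ for all $f\in A$. Then the maps $\phi_A$ with $A$ σ-closed form a multiplicative lattice.*

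*Proof.* Any union of σ-closed sets is σ-closed, which gives (L2). If $h$ is a map on $X$ whose image has weight $\kappa$, embed that image in $I^\kappa$. The coordinates of $h$ belong to $\Gamma$, and they lie in a σ-closed set $A$ of size at most $\kappa$. Then $h$ factors through $\phi_A$ and $w(\phi_A(X))\le\kappa$, which gives (L1). ∎

Let $e$ be the operator that (E′) provides for $X\subseteq I^\Gamma$. Fix a countable base $\mathcal J$ of $I$. For $f\in\Gamma$ and $J\in\mathcal J$, use (F3) to choose a dense subset $W_{f,J}$ of $e(f^{-1}(J))$ that is a countable union of basic open boxes. Let $\sigma(f)$ be the countable set of coordinates used by these boxes as $J$ ranges over $\mathcal J$.

By Lemma 1, it suffices to show that $\phi_A$ is skeletal for every σ-closed $A$. We may assume $A\ne\varnothing$. Let $V\subseteq X$ be nonempty and open. The open set $G=\pi_A(e(V))$ meets $\phi_A(X)$, because $e(V)$ meets $X$. We show that
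$$G\cap\phi_A(X)\subseteq\operatorname{cl}\phi_A(V).$$

Take a basic box
$$O=\{y\in I^A:y_{f_1}\in J_1,\dots,y_{f_n}\in J_n\}\subseteq G$$
that meets $\phi_A(X)$, where $n\ge1$, $f_i\in A$ and $J_i\in\mathcal J$. Put $U=\phi_A^{-1}(O)$. We must show that $U$ meets $V$.

The set $W=\bigcap_iW_{f_i,J_i}$ is a dense open subset of $\bigcap_i e(f_i^{-1}(J_i))=e(U)$. Membership in $W$ depends only on coordinates in $A$. The open set $\pi_A^{-1}(O)$ contains the nonempty set $e(U)\cap X$, so it contains a point $y\in W$.

Since $\pi_A(y)\in O\subseteq G$, some $y'\in e(V)$ agrees with $y$ on $A$. Then
$$y'\in W\cap e(V)\subseteq e(U\cap V),$$
and so $U\cap V\neq\varnothing$. ∎

### Step 3: (v) ⇒ (i)

Write $\Gamma=\{f_\xi:\xi<\tau\}$ with $\tau=|\Gamma|$. By (L1), each $f_\xi$ factors through a member $\psi_\xi$ of the lattice with second countable image $M_\xi$. For $\alpha\le\tau$, let $\delta_\alpha$ be the diagonal product of $\{\psi_\xi:\xi<\alpha\}$, and put $X_\alpha=\delta_\alpha(X)$. Thus $X_0$ is a point. The map $\delta_\tau$ is an embedding, because every member of $\Gamma$ factors through it.

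The spaces $X_\alpha$, $\alpha<\tau$, with the coordinate projections form a system $S$ satisfying (S1)–(S3). Here we use that a subset of an inverse limit is dense if it projects onto every term. The bonding maps are skeletal, since $p^\beta_\alpha(V)=\delta_\alpha(\delta_\beta^{-1}(V))$ and $\delta_\alpha$ is skeletal by (L2).

If $F:\varprojlim S\to I$ is continuous, then $F|X$ is some $f_\xi$. Hence $F=g\circ p_{\xi+1}$ on $X$ for some continuous $g$. By density this holds on all of $\varprojlim S$, which gives (S4). ∎

### Step 4: (i) ⇒ (P)

Put $B=\mathrm{RO}(X)$. A subalgebra of $B$ is *complete* if it is closed under all joins taken in $B$. Given a homomorphism $q:D\to B$, a *section over* a subalgebra $P\subseteq B$ is a homomorphism $s:P\to D$ with $qs=\mathrm{id}_P$.

For subalgebras $P\subseteq Q$ of $B$, write $P\sqsubseteq Q$ if, for every homomorphism $q:D\to B$ whose range contains $Q$, every section over $P$ extends to a section over $Q$. In particular, $\{0,1\}\sqsubseteq Q$ implies that $Q$ is projective. Extending a section by transfinite recursion gives the following rule.

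> **(†)** If $(P_\xi)_{\xi\le\lambda}$ is a chain with unions at limit stages and $P_\xi\sqsubseteq P_{\xi+1}$ for all $\xi<\lambda$, then $P_0\sqsubseteq P_\lambda$.

**Lemma 2.** *Let $R$ be a complete subalgebra of $B$, let $P$ be a dense subalgebra of $R$, and let $b\in B$. Then the subalgebra $R(b)$ generated by $R$ and $b$ is complete, and it has a dense subalgebra $Q$ with $P\sqsubseteq Q$.*

*Proof.* The algebra $R(b)$ consists of the elements $(u\wedge b)\vee(v\wedge\neg b)$ with $u,v\in R$. It is complete because meets distribute over arbitrary joins.

Call a nonzero $a\in P$ *decided* if $a\le b$ or $a\le\neg b$. Call it *split* if no decided element lies below it. Every nonzero element of $P$ lies above an element of one of these two kinds. Take a maximal disjoint family $\{a_\xi:\xi<\lambda\}$ of such elements. Its join belongs to $R$, and so equals $1$, by maximality and the density of $P$ in $R$.

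For $\xi\le\lambda$, let $P_\xi$ be generated by $P$ and $\{a_\eta\wedge b:\eta<\xi\}$. Put $Q=P_\lambda$.

*Density.* A nonzero element of $R(b)$ lies above a nonzero element $u\wedge b$ or $u\wedge\neg b$ with $u\in R$. Now $u$ is a join of elements of $P$, and $\bigvee a_\xi=1$. So we can shrink $u$, keeping this meet nonzero, so that $u\in P$ and $u\le a_\xi$ for some $\xi$. The meet then belongs to $Q$.

*Extension of sections.* By (†) it suffices to prove $P_\xi\sqsubseteq P_{\xi+1}$. Put $a=a_\xi$. If $a$ is decided, the two algebras are equal, so suppose that $a$ is split.

The generators added earlier are disjoint from $a$. Hence every nonzero element of $P_\xi$ below $a$ belongs to $P$, and therefore meets both $b$ and $\neg b$. It follows that each element of $P_{\xi+1}$ has a unique expression
$$u\vee(v\wedge b)\vee(w\wedge\neg b),\qquad u,v,w\in P_\xi,\quad u\le\neg a,\quad v,w\le a.$$
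Indeed, these elements form the subalgebra generated by $P_\xi$ and $a\wedge b$, with the Boolean operations computed separately on $u$, $v$ and $w$. For uniqueness, $u$ is the part outside $a$. If $v\wedge b=v'\wedge b$, the symmetric difference of $v$ and $v'$ misses $b$ and so is zero. The same argument applies to $w$.

Let $q:D\to B$ have range containing $P_{\xi+1}$, and let $s$ be a section over $P_\xi$. Choose $d\in D$ with $q(d)=a\wedge b$, and send the displayed element to
$$s(u)\vee(s(v)\wedge d)\vee(s(w)\wedge\neg d).$$
This is a homomorphism, since $s(\neg a)$, $s(a)\wedge d$ and $s(a)\wedge\neg d$ are disjoint with join $1$. It extends $s$, which is the case $v=w$. Applying $q$ returns the original element, so it is a section. ∎

Now let $S$ witness (i). By placing a one-point space in front of $S$, we may assume that $X_0$ is a point. From here on, $p_\alpha$ denotes the restriction of the limit projection to $X$.

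Each $p_\alpha$ is skeletal. Indeed, the sets $p_\beta^{-1}(V)$, with $\beta>\alpha$ and $V$ open in $X_\beta$, form a base of $X$, and $p_\alpha(p_\beta^{-1}(V))=p^\beta_\alpha(V)$. Put
$$R_\alpha=\{[p_\alpha^{-1}(V)]:V\text{ open in }X_\alpha\}\quad(\alpha<\tau),\qquad R_\tau=B.$$
By (F1), $R_\alpha$ is closed under all joins. It is also closed under complements: the preimages of $V$ and $X_\alpha\setminus\operatorname{cl}V$ are disjoint, and their union is dense because $p_\alpha$ is skeletal. So the $R_\alpha$ form an increasing chain of complete subalgebras.

We construct dense subalgebras $P_\alpha\subseteq R_\alpha$ for $\alpha\le\tau$, starting with $P_0=R_0=\{0,1\}$.

*Limit stages.* Put $P_\gamma=\bigcup_{\alpha<\gamma}P_\alpha$. By (S2), or by (S3) when $\gamma=\tau$, the union $\bigcup_{\alpha<\gamma}R_\alpha$ is dense in $R_\gamma$. Hence so is $P_\gamma$.

*Successor stages.* Let $m:X\to M_\alpha$ be the second coordinate of $p_{\alpha+1}$ given by (S1). Let $\{O_n:n<\omega\}$ be a base of $M_\alpha$, and put $b_n=[m^{-1}(O_n)]\in R_{\alpha+1}$. By (S1), every nonzero element of $R_{\alpha+1}$ lies above a nonzero $r\wedge b_n$ with $r\in R_\alpha$. Repeated use of Lemma 2 gives
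$$P_\alpha=Q_0\sqsubseteq Q_1\sqsubseteq\cdots,\qquad Q_{n+1}\text{ dense in }R_\alpha(b_0)\cdots(b_n).$$
Then $P_{\alpha+1}=\bigcup_nQ_n$ is dense in $R_{\alpha+1}$, and $P_\alpha\sqsubseteq P_{\alpha+1}$ by (†).

One more use of (†) gives $\{0,1\}\sqsubseteq P_\tau$. Thus $P_\tau$ is a dense projective subalgebra of $B$. ∎

## 5. Dugundji spaces and the end of the proof

We need two classical facts, which we prove for completeness.

**Lemma 3.** *(a) Every retract of a Cantor cube is Dugundji. (b) Every Dugundji space satisfies (v).*

*Proof.* (a) Let $r:\{0,1\}^\Lambda\to K$ be a retraction, and let $L\supseteq K$ be compact. By Tietze's theorem, the inclusion of $K$ in $\{0,1\}^\Lambda$ extends to a map $g:L\to I^\Lambda$.

For $t\in I^\Lambda$, let $\mu_t$ be the product probability measure on $\{0,1\}^\Lambda$ whose coordinates have means $t_\lambda$. The function $t\mapsto\int F\,d\mu_t$ is a polynomial when $F$ depends on finitely many coordinates. By uniform approximation, it is continuous for every continuous $F$. For $t\in\{0,1\}^\Lambda$, the measure $\mu_t$ is the point mass at $t$. Hence $Tf(z)=\int f\circ r\,d\mu_{g(z)}$ is the required operator.

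(b) Let $X$ be Dugundji, embedded in $I^\Gamma$ as in Step 2. Write its extension operator as $Tf(y)=\int f\,d\nu_y$, where the $\nu_y$ are Radon probability measures on $X$. By Stone–Weierstrass, every continuous real function on $I^\Gamma$ depends on countably many coordinates. For $f\in\Gamma$, let $\sigma(f)$ be a countable set of coordinates that determines both $Tf$ and $T(f^2)$.

Let $A$ be σ-closed, and suppose that $y\in I^\Gamma$ agrees with $x\in X$ on $A$. For every $f\in A$,
$$\int(f-f(x))^2\,d\nu_y=T(f^2)(x)-2f(x)\,Tf(x)+f(x)^2=0.$$
So the support of $\nu_y$ lies in the fibre $\phi_A^{-1}(\phi_A(x))$. If $g\in\Gamma$ and $Tg(y)>0$, this fibre therefore meets $\{g>0\}$. Since also $Tg$ extends $g$, we get
$$\phi_A(\{g>0\})=\phi_A(X)\cap\pi_A(\{Tg>0\}).$$
The sets $\{g>0\}$ form a base of $X$, so $\phi_A$ is open onto its image and hence skeletal. Lemma 1 gives (v). ∎

**Proof of the Theorem.** Section 4 shows that (i), (v), (P), (E) and (E′) are equivalent for every space. Condition (P) depends only on the isomorphism type of $\mathrm{RO}(X)$.

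(iv)⇔(P). Condition (iv) is (E′) for $p(X)$, so it is equivalent to (P) for $p(X)$. By (F2), this is equivalent to (P) for $X$.

(P)⇒(ii). Let $K$ be the Stone space of a dense projective subalgebra of $\mathrm{RO}(X)$. It is a retract of a Cantor cube, so it is Dugundji by Lemma 3(a). By (F2), it is co-absolute with every compactification of $X$.

(ii)⇒(iii) is trivial.

(iii)⇒(P). By (F2), $\mathrm{RO}(X)\cong\mathrm{RO}(K)$ for some Dugundji space $K$. By Lemma 3(b), $K$ satisfies (v), and hence (P). Therefore $X$ satisfies (P). ∎
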